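# On Egalitarian Voting Rules for Nations of Unknown Polarization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Citizens of $m$ unequal constituencies are represented by their median voters in an assembly that selects a policy from an interval. Equal influence is known to call for *square root* weights if preferences are independent, and for *linear* weights if they are polarized along constituency lines. We show that a designer need not choose between these cases. With finitely many constituency sizes, one explicit deterministic rule equalizes all citizens' influence under every conditionally i.i.d. pattern of dependence within constituencies that leaves the delegates with a common median. The rule combines square root weights with linear caps. Its worst-case relative error is $\exp(-\Theta(m/\ln^2 m))$, and no decisive voting rule improves the order of the exponent. A second rule treats arbitrary constituency sizes, for all but a small share of the population. The first rule tolerates differences of order $1/\ln m$, measured in quantiles, between the delegates' medians. This order is sharp. Beyond it, weighted voting is asymptotically minimax optimal among *all* decisive rules when central densities range between the two benchmark cases, and the optimal weights grow like the *three-quarters power* of population.

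**Keywords:** two-tier voting systems; equal representation; robust institutional design; Shapley value; Penrose-Banzhaf index; sharp thresholds

**JEL codes:** D02; D63; D71; H77

## 1 Introduction

Germany has roughly 200 times as many inhabitants as Malta. In a council with square root weights it would have about 14 times Malta's votes, and with proportional weights 200 times. Both allocations have been derived from the principle of 'one person, one vote'. They rest on different assumptions about how much the opinions of compatriots have in common. A designer who relies on the wrong assumption gives some citizens about 14 times the influence of others. But the right assumption is hard to identify, varies from issue to issue, and may change during a constitution's lifetime.

This paper asks whether a two-tier voting system can give all citizens equal influence *without knowledge of how their preferences are correlated*.

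The dilemma runs through the literature. Penrose (1946) obtained the square root rule for independent binary votes, and Gelman, Katz and Bafumi (2004) found that election data contradict its premise. Barberà and Jackson (2006), Beisbart and Bovens (2007) and Kirsch (2007) study other objectives and also arrive at square root or linear weights, depending on the assumed dependence. Kirsch and Toth (2021) determine optimal weights for further specified models of correlation.

Our starting point is the median voter model of Maaser and Napel (2007) and Kurz, Maaser and Napel (2012, 2017; henceforth KMN). Using a theorem of Neyman (1982), KMN prove that a delegate's pivot probability is asymptotically proportional to his weight times the density of his ideal point at the common median. This yields square root weights for independent voters. Strong polarization instead calls for a Shapley value that is linear in population (see also Kurz, Maaser and Napel 2018). KMN leave open which of the two prescriptions a constitution should follow. In all of this work the rule is fitted to a given distribution of preferences.

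We show that the dilemma comes from the restriction to weighted voting. In KMN's setting, with finitely many constituency sizes and a common median, a single rule is egalitarian for all degrees and forms of polarization (Theorem 1). It depends only on population figures, uses no lotteries, and gives nobody an incentive to misrepresent preferences. No smoothness or moment conditions are needed. Its error vanishes almost exponentially in $m$, at the best possible rate (Theorem 2). A simpler rule with a weaker guarantee covers arbitrary constituency sizes (Theorem 3).

We also find where this possibility ends. If large and small constituencies may lean in different directions by more than order $1/\ln m$, then no rule beats weighted voting in the worst case, and the best exponent is $3/4$ (Theorem 4).

Several ingredients come from earlier work. Pivot probabilities are written as integrals of a multilinear extension, as in Owen (1972). A uniformly random quota makes power proportional to weight, an observation usually traced to Mann and Shapley (1960); our constructions extract such a quota from the ballots themselves. The device used for this in Theorem 1 is a relative of the tribes function of Ben-Or and Linial (1990). Ahlberg and Steif (2017) build monotone Boolean functions with a prescribed limiting threshold profile in one parameter, whereas we need a nearly exact profile in several. Our lower bounds use the influence inequality of Bourgain et al. (1992) and Friedgut and Kalai (1996). The link between small Shapley values and sharp thresholds is due to Kalai (2004).

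Section 2 states the model and the design problem. Section 3 presents the egalitarian rules, and Section 4 treats differing medians. Section 5 concludes. The four theorems are proved in the appendices.

## 2 Model and Design Problem

There are $m$ constituencies with odd sizes $n_1\ge\dots\ge n_m$ and $n=\sum_i n_i$ voters in total. Voters have single-peaked preferences on the real line.

A *prior* $P$ is the law of a random distribution function $G$. Each constituency $i$ independently draws its own $G_i$ from $P$, and its members' ideal points are then i.i.d. draws from $G_i$. We require only that an individual ideal point has a continuous distribution ex ante. KMN's model, in which an ideal point is a constituency shock plus an individual shock, is the case in which $G$ is a random translate of a fixed distribution. There are two benchmarks. In the *i.i.d. case*, $G$ is not random. In the *fully polarized case*, $G$ is a point mass at a random location.

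Delegate $i$'s ideal point $\lambda_i$ is the median of those of his constituents. It has a continuous distribution function $F_i$, and we put $z_i=2F_i-1$. A prior is *$\eta$-balanced* if there is a point $M$ with
$$|z_i(M)|\le\eta\quad\text{for all } i .$$
Let $\mathcal P(\eta)$ be the set of these priors. A *balanced* prior has $\eta=0$, which is KMN's assumption of a common median. Both benchmarks are balanced. So is every prior that treats left and right symmetrically.

Write the assembly's ballots as $b\in\{-1,1\}^m$, with $1$ for 'yes'. A *decisive voting rule* is a nondecreasing map $v\colon\{-1,1\}^m\to\{0,1\}$ with $v(-b)=1-v(b)$. Thus exactly one of any two complementary coalitions is winning. Let $b_i(x)=1$ if and only if $\lambda_i\le x$. The collective decision is
$$x^*=\min\{x: v(b(x))=1\}.$$
This is the assembly's Condorcet winner under $v$, and the procedure is strategy-proof (Moulin 1980). For weighted majority rule, $x^*$ is the weighted median.

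Let $\pi_i=\Pr(x^*=\lambda_i)$. Voter $l$ in constituency $i$ determines the decision with probability
$$p^l=\pi_i/n_i ,$$
where ties between compatriots are attributed at random. In the fully polarized case $\pi$ is the Shapley value of $v$. We measure inequality by
$$\rho(v,P)=\max_{l,k}\frac{p^l}{p^k}\in[1,\infty],\qquad \rho^*(\mathcal P)=\min_{v}\ \sup_{P\in\mathcal P}\rho(v,P),$$
where the minimum is over all decisive rules.

> *Problem of Prior-Free Equal Representation:* Given only $n_1,\dots,n_m$, find a decisive rule $v$ with $\rho(v,P)\approx1$ for every balanced prior $P$.

One relation between the $F_i$ holds for every prior. For odd $N$ let $B_N(u)=\Pr(\mathrm{Bin}(N,u)>N/2)$. Then
$$B_N'(u)=\kappa(N)\,[4u(1-u)]^{(N-1)/2},\qquad \kappa(N)=N\binom{N-1}{(N-1)/2}2^{1-N}\sim\sqrt{2N/\pi}.\tag{1}$$

**Lemma 1.** *If $n_i\ge n_j$, then $1\le\kappa(n_i)/\kappa(n_j)\le\sqrt{n_i/n_j}$, and under every prior*
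$$\frac{dF_i}{\kappa(n_i)}\le\frac{dF_j}{\kappa(n_j)}\qquad\text{as measures.}$$

*Proof.* We have $\kappa(N+2)/\kappa(N)=(N+2)/(N+1)\le\sqrt{(N+2)/N}$. By (1), $B_N'/\kappa(N)$ is pointwise nonincreasing in $N$. Now use $F_i(x)=\mathbf E\,B_{n_i}(G(x))$. ∎

## 3 Egalitarian Voting Rules for Many Constituencies

### 3.1 Finitely many sizes

We first adopt KMN's replica structure. There are $r\ge2$ sizes $N_1>\dots>N_r$, with $N_1/N_r\le R$. *Class* $\theta$ consists of the $m_\theta$ constituencies of size $N_\theta$, and $m_\theta\ge\beta m$ for a fixed $\beta>0$. Its population share is $s_\theta=m_\theta N_\theta/n$. We write $\kappa_\theta=\kappa(N_\theta)$, and in this setting we index $F$ and $z$ by classes.

No fixed schedule of weights $w_1,\dots,w_r>0$ solves the problem. KMN's Theorem 1 states that the ratio of two delegates' pivot probabilities tends to $w_\theta f_\theta(M)/(w_{\theta'}f_{\theta'}(M))$, provided that the densities $f_\theta$ are positive at the common median $M$ and vary at most quadratically near it. With uniformly distributed ideal points, $f_1(M)/f_r(M)$ is $\kappa_1/\kappa_r$ in the i.i.d. case and $1$ in the fully polarized case. So in one of the two cases, limiting inequality is at least
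$$\sqrt{\kappa_1/\kappa_r}\approx(N_1/N_r)^{1/4}.\tag{2}$$

To see what could work instead, let $g(z_1,\dots,z_r)$ be the probability of acceptance when ballots are independent with mean $z_\theta$ in class $\theta$. Then $\Pr(x^*\le x)=g(z(x))$, and the pivot belongs to class $\theta$ with probability $\int\partial_\theta g\,dz_\theta$. The prior only determines the path of integration. Suppose that $g$ is a sum of $r$ functions of one variable each, and that the $\theta$-th rises by $s_\theta$ in total. Then the integral is $s_\theta$ on *every* path. We need a deterministic monotone rule that has this property wherever balanced priors can lead. It has two parts.

*Capped margins.* Let $\zeta_\theta=m_\theta^{-1}\sum_{i\in\theta}b_i$ be the margin in class $\theta$. Fix a small $\omega>0$ and put $\omega_\theta=\omega\kappa_\theta/\kappa_1$. For $\theta\ge2$ let $h_\theta(\zeta)$ be $\zeta/\omega_\theta$ truncated to $[-1,1]$. Let $h_1$ be the odd function that interpolates $(0,0)$, $(\omega/2,1/2)$ and $(8\omega,1)$ linearly and equals $1$ beyond $8\omega$. Define
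$$H=\sum_\theta s_\theta h_\theta(\zeta_\theta).$$
For small margins,
$$H=\frac{\kappa_1}{n\omega}\sum_i\frac{n_i}{\kappa(n_i)}\,b_i,\qquad\text{where}\quad \frac{n_i}{\kappa(n_i)}\sim\sqrt{\pi n_i/2}.$$
So $H$ is a vote count with *square root weights*, in which each class's net contribution is *capped at its population share*.

*A floating quota.* Seat the delegates of class 1 at a round table, and let $a$ be their ballots. Starting from any seat, one can read $a$ clockwise as an $m_1$-digit binary number, with digit 1 for 'yes'. Let $V(a)$ be the largest of these numbers, and put
$$W(a)=\begin{cases}V(a)&\text{if }V(a)>V(-a),\\ 0&\text{if }V(a)=V(-a),\\ -V(-a)&\text{if }V(a)<V(-a).\end{cases}$$
Roughly, $W$ records the length and direction of the longest run of equal votes. Let
$$D(a)=\mathbf E\,\operatorname{sgn}\big(W(a)-W(\tilde a)\big),$$
where $\tilde a$ is a uniformly random rearrangement of $a$. This is a deterministic function of $a$. It is the rank of $W(a)$ among all arrangements with the same margin, scaled to $[-1,1]$.

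The *capped square root rule* $v_\omega$ is defined as follows:

1. If $|\zeta_1|\ge8\omega$, follow the sign of $\zeta_1$.
2. Otherwise follow the sign of $H+D$. If $H+D=0$, follow delegate 1.

**Theorem 1.** *There are $c,C>0$, depending only on $\beta$ and $R$, such that for $m\ge C$ and $0<\omega\le c/\ln m$ the map $v_\omega$ is a decisive voting rule with the following properties.*

*(a) Under every prior in $\mathcal P(\omega/\sqrt R)$, every voter $l$ satisfies*
$$|np^l-1|\le Cm\,e^{-cm\omega^2}.$$

*(b) In Penrose's binary model, where citizens vote by independent fair coin tosses and delegates follow their majorities, every voter is decisive with probability $\kappa_1/(n\omega)$, up to the same relative error.*

In particular, the two classical prescriptions are compatible.

**Corollary 1 (Square root and linear rule at once).** *For $\omega=c/\ln m$, the Shapley value of $v_\omega$ is proportional to $n_i$ and its Penrose-Banzhaf index is proportional to $n_i/\kappa(n_i)\sim\sqrt{\pi n_i/2}$, both up to a relative error of $\exp(-\Omega(m/\ln^2m))$.*

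The bound in (a) is preserved under mixtures of priors. It therefore also covers shocks that are common to all constituencies, and polarization that varies across issues.

The logarithm in the error term is not an artifact of the construction.

**Theorem 2.** *Fix $\beta$ and $N_1>\dots>N_r$ with $r\ge2$. There is a constant $C$ such that, for $m\ge C$, every decisive rule $v$ has a left-right symmetric prior $P$ with*
$$\rho(v,P)>1+\exp(-Cm/\ln^2m).$$

**Corollary 2 (Optimal rate).** *For fixed $\beta$ and sizes there is $c'>0$ such that, for $0\le\eta\le c'/\ln m$,*
$$\rho^*(\mathcal P(\eta))=1+\exp\big(-\Theta(m/\ln^2m)\big).$$

The reason is that a rule which is too accurate has an almost additive $g$ on the paths of symmetric priors. Since $g$ is a polynomial, additivity spreads to situations in which the classes lean in opposite directions. There it conflicts with the sharp threshold that every egalitarian rule must have.

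### 3.2 Arbitrary sizes

We now drop the replica structure. Let $\Delta=n_1/n$ be the largest population share, and put
$$\varepsilon=(\Delta\ln^5m)^{1/4},\qquad\delta=\varepsilon/\ln m,\qquad d=\lceil2\log_2m\rceil .$$
The *caucus rule* is defined as follows.

1. The delegates of the $d$ largest constituencies are *arbiters*. They have $1,2,4,\dots,2^{d-1}$ votes.
2. The other constituencies are grouped by the band $\big(n_1(1+\delta)^{-j-1},\,n_1(1+\delta)^{-j}\big]$, $j\ge0$, that contains their size. A group with an even number of members is split into a singleton and the rest. The resulting groups are the *caucuses*.
3. The caucuses share $2^d$ votes in proportion to population, rounded up or down to integers. Each casts its votes as a bloc, following an unweighted majority of its members.
4. A simple majority of all $2^{d+1}-1$ votes decides.

The arbiters hold almost half of the votes but are rarely pivotal. Their role is to provide the floating quota.

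**Theorem 3.** *There is an absolute constant $C$ such that the following holds whenever $m\ge2$ and $\varepsilon\le1/C$. The caucus rule is decisive, and there is a set of at least $(1-C\varepsilon)n$ voters, not depending on the prior, each of whom satisfies*
$$|np^l-1|\le C\varepsilon$$
*under every balanced prior. Consequently $\sum_l|p^l-1/n|=O(\varepsilon)$, uniformly over balanced priors.*

The error vanishes as soon as the largest population share is $o(\ln^{-5}m)$. No two constituencies need to have the same size, and size ratios may be unbounded.

## 4 Common vs. Differing Medians

Return to the replica structure, with fixed $\beta$ and fixed sizes. Theorem 1 allows an imbalance of order $1/\ln m$. We now ask what can be achieved if size and political orientation may be related more strongly.

We confine the uncertainty about densities to the range between the two benchmarks. Let $\mathcal Q(\eta)$ consist of the $\eta$-balanced priors for which $dF_1\ge\dots\ge dF_r$ on the central interval
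$$\{x:\ \min_\theta z_\theta(x)\le\eta\ \text{ and }\ \max_\theta z_\theta(x)\ge-\eta\}.$$
By Lemma 1, on this interval
$$dF_{\theta'}\le dF_\theta\le\frac{\kappa_\theta}{\kappa_{\theta'}}\,dF_{\theta'}\qquad\text{for }\theta<\theta'.\tag{3}$$
The fully polarized case attains the lower bound, and the i.i.d. case attains the upper bound at the median. Both belong to $\mathcal Q(\eta)$ for small $\eta$.

**Theorem 4 (Three-quarters rule).** *If $\eta_m\to0$ and $\eta_m\ln m\to\infty$, then*
$$\lim_{m\to\infty}\rho^*(\mathcal Q(\eta_m))=\sqrt{\kappa_1/\kappa_r}.$$
*The limit is attained by weighted majority voting, with suitable tie-breaking, for the weights*
$$w_i=n_i/\sqrt{\kappa(n_i)}\sim(\pi/2)^{1/4}\,n_i^{3/4}.$$

By Theorem 1, $\rho^*(\mathcal Q(\eta))\to1$ if $\eta\le c'/\ln m$. So the design problem changes character at imbalances of order $1/\ln m$. Below this order, ignorance about polarization costs almost nothing. Above it, the bound (2) applies to every decisive rule, however many chambers, caps or layers it has.

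Among weighted rules, $3/4$ is the natural compromise between the exponents $1/2$ and $1$. The substance of Theorem 4 is that no other kind of rule does better. For a size ratio of 200, it gives a worst-case inequality of about $3.8$, against about $14$ for square root or linear weights.

## 5 Concluding Remarks

A designer who accepts that large and small constituencies have the same political center a priori does not need a view on polarization. Square root weights determine how strongly the count responds to a class's votes, and linear caps determine how far that response can go. A designer who does not accept this premise can do no better in the worst case than with three-quarters weights.

The first conclusion depends on having an interval of policies. With a single binary proposal, delegates' ballots are fair coin tosses both for independent voters and when each constituency has a uniformly distributed bias. A voter swings her constituency with probability $\kappa(n_i)/n_i$ in the first case and $1/n_i$ in the second. No top-tier rule can offset both.

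The results have limits. They are asymptotic, and our constants do not justify using the rules of Section 3 in a council of 27 members. Those rules also give the largest constituencies special powers in situations that balanced priors make very unlikely (see Appendix A.3). The lower bounds concern decisive rules, so they do not cover supermajority requirements, and they use priors beyond KMN's additive model. We do not know the optimal rate in the setting of Theorem 3.

# Appendices

Appendices A, B and D use the following notation. For $z\in[-1,1]^r$, let $\Pr_z$ and $\mathbf E_z$ refer to independent ballots with mean $z_\theta$ in class $\theta$. Let $g(z)=\mathbf E_zv$, and let $I_i(z)$ be the probability that changing $b_i$ changes $v$. Then $\partial_\theta g=\frac12\sum_{i\in\theta}I_i$. Conditioning on $\lambda_i$ gives, for $i$ in class $\theta$,
$$\pi_i=\frac12\int I_i(z(x))\,dz_\theta(x),\qquad \Pi_\theta:=\sum_{i\in\theta}\pi_i=\int\partial_\theta g(z(x))\,dz_\theta(x).\tag{4}$$
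For vectors, $|\cdot|$ is the maximum norm, and $\mathbf 1=(1,\dots,1)$.

## A Proof of Theorem 1

### A.1 Overview

Step 1 shows that $D$ is almost exactly uniform given the margin, and that an additional 'yes' can lower it only slightly. Step 2 deduces that $v_\omega$ is monotone. Step 3 shows that, given all margins, acceptance has probability very close to $(1+H)/2$, apart from an event that is negligible under nearly balanced priors. Step 4 integrates. Constants depend only on $\beta$ and $R$.

### A.2 Proof

#### Step 1: The floating quota

Write $t=m_1$. *Layer* $k$ is the set of $a\in\{-1,1\}^t$ with $k$ 'yes' votes, with the uniform distribution. The function $W$ is odd and invariant under rotations, and hence so is $D$. Moreover $W$ is nondecreasing, because $V(a)$ is nondecreasing and $V(-a)$ is nonincreasing in $a$.

**Lemma 2.** *For large $t$, the following hold on the layers with $t/3\le k\le2t/3$.*

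*(i) Each value of $D$ has probability at most $2^{-t/3}$, and $|\Pr(D>-h)-(1+h)/2|\le2^{-t/3}$ for all $h\in[-1,1]$.*

*(ii) If $a'$ arises from $a$ by changing one 'no' to 'yes', then $D(a')\ge D(a)-C_1(\ln t)/t$, with an absolute constant $C_1$.*

*Proof.* (i) A nonzero value of $W$ determines $a$ up to rotation. If $W(a)=0$, then $-a$ is a nontrivial rotation of $a$. A nontrivial rotation has at most $t/2$ cycles, so there are at most $t2^{t/2}$ such $a$. The layer has at least $2^{0.9t}$ elements. Hence each value of $W$ has probability at most $2^{-t/3}$.

Divide $[-1,1]$ into consecutive intervals, one for each value of $W$ on the layer, with lengths proportional to the probabilities. Then $D$ is the midpoint of the corresponding interval. This gives (i).

(ii) Let $\Gamma_k(w)=\mathbf E\operatorname{sgn}(w-W)$ on layer $k$. Since $\Gamma_{k+1}$ and $W$ are nondecreasing, it suffices to prove $|\Gamma_{k+1}(w)-\Gamma_k(w)|\le C_1(\ln t)/t$ for $w=W(a)$.

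Draw $X$ from layer $k$ and change a uniformly chosen 'no', at seat $j$, to 'yes'. The result $X'$ is uniform on layer $k+1$, and given $X'$ the seat $j$ is uniform among its 'yes' seats. Put $\ell=\lceil12\ln t\rceil$, and call the first $\ell$ digits of a $t$-digit binary number its *head*. For each ballot vector fix one reading that attains $V$. Consider three events.

- $E_1$: seat $j$ is among the first $\ell$ seats of that reading for $X'$.
- $E_2$: seat $j$ is among the first $\ell$ seats of that reading for $-X$.
- $E_3$: two of the numbers $V(X)$, $V(-X)$, $|w|$ have the same head.

Outside $E_1$, the numbers $V(X)\le V(X')$ have the same head. Outside $E_2$, so do $V(-X')\le V(-X)$. Outside $E_3$, the heads determine the order of $V(X)$, $V(-X)$ and $|w|$, and this order determines $\operatorname{sgn}(w-W(X))$. So outside all three events, $\operatorname{sgn}(w-W(X))=\operatorname{sgn}(w-W(X'))$.

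Clearly $\Pr(E_1)\le3\ell/t$ and $\Pr(E_2)\le3\ell/t$. Event $E_3$ requires that some block of $\ell$ consecutive seats shows one of two prescribed patterns, or that two different blocks show opposite patterns. These are at most $2t+t^2$ possibilities.

Under independent votes with 'yes'-probability $k/t$, each possibility has probability at most $(2/3)^\ell$. For two blocks, label them so that the second starts at most $t/2$ seats after the first. If votes are revealed clockwise from the start of the first block, each vote in the second block is prescribed by an earlier one. Finally, the independent model has exactly $k$ 'yes' votes with probability at least $1/(t+1)$. Therefore
$$\Pr(E_3)\le(t+1)(t^2+2t)(2/3)^\ell\le1/t$$
for large $t$. ∎

#### Step 2: The rule is monotone and decisive

Since $H$ and $D$ are odd, $v_\omega(-b)=1-v_\omega(b)$. An additional 'yes' outside class 1 does not lower $H$ and leaves $D$ and $\zeta_1$ unchanged.

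Consider an additional 'yes' in class 1. Monotonicity is clear if $|\zeta_1|\ge8\omega$ before or after the change. Otherwise Lemma 2 applies, as we may assume $8\omega\le1/3$. The slope of $h_1$ on $[-8\omega,8\omega]$ is at least $1/(15\omega)$, and $s_1\ge\beta$. So $H+D$ changes by at least
$$\frac{2\beta}{15\,\omega t}-\frac{C_1\ln t}{t}.$$
This is positive if $\omega\le c/\ln m$ with $c$ small enough. The tie-break is monotone too. So $v_\omega$ is a decisive voting rule.

#### Step 3: Acceptance given the margins

We may assume that $m\omega^2$ exceeds a large constant. Otherwise the asserted bounds are trivial, because $n/n_i\le Rm$.

Let $v^0$ be the variant of $v_\omega$ that rejects whenever the tie-break would be used. It is invariant under rotations of class 1 and under permutations of each other class. So its swing probabilities $I_i^0$ are constant on classes.

Given all margins, the tie-break is used with probability at most $2^{-t/3}$. Conditioning also on one ballot at most triples this bound. Hence
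$$|I_i-I_i^0|\le6\cdot2^{-t/3}.\tag{5}$$

Let $\bar v$ be the conditional expectation of $v^0$ given the margins. It does not depend on $z$. Call the margins *exceptional* if $\zeta_1\ge8\omega$ and $\zeta_\theta<\omega_\theta$ for some $\theta\ge2$, or if the mirror image holds. Then
$$\Big|\bar v-\frac{1+H}2\Big|\le2^{-t/3}+\mathbb 1\{\text{exceptional}\}.\tag{6}$$
For $|\zeta_1|<8\omega$ this is Lemma 2(i). For other non-exceptional margins, $H=\pm1$ and $\bar v=(1+H)/2$.

Now take an $\eta$-balanced prior with $\eta=\omega/\sqrt R$. By Lemma 1, $\eta\le\omega_\theta$ for all $\theta$. Let $z=z(x)$. If $z_1>4\omega$, then $x>M$, and Lemma 1 gives
$$z_\theta\ge-\eta+\frac{\kappa_\theta}{\kappa_1}(4\omega-\eta)\ge2\omega_\theta\qquad\text{for all }\theta.$$
So either $z_1\le4\omega$, or $z_\theta\ge2\omega_\theta$ for all $\theta$. The mirror statement holds as well. In every case, exceptional margins require some $\zeta_\theta$ to differ from $z_\theta$ by at least $\omega/\sqrt R$.

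Fixing one ballot moves a margin by at most $2/(\beta m)\le\omega/(2\sqrt R)$. Hoeffding's inequality thus yields, for all $x$ and $i$,
$$\Pr\nolimits_{z(x)}(\text{exceptional}\mid b_i=\pm1)=O(e^{-cm\omega^2}).\tag{7}$$

#### Step 4: Integration

Let $\bar h_\theta(z_\theta)=\mathbf E_zh_\theta(\zeta_\theta)$. This is a polynomial in $z_\theta$ with $\bar h_\theta(\pm1)=\pm1$. For $i$ in class $\theta$, symmetry gives
$$I_i^0=\frac2{m_\theta}\,\partial_\theta\mathbf E_z\bar v=\mathbf E_z[\bar v\mid b_i=1]-\mathbf E_z[\bar v\mid b_i=-1].$$
By (5)–(7) and $s_\theta/m_\theta=n_i/n$, we obtain at every point $z=z(x)$
$$I_i(z)=\frac{n_i}{n}\,\bar h_\theta'(z_\theta)+O(e^{-cm\omega^2}).\tag{8}$$
Insert this into (4). Since $z_\theta$ rises continuously from $-1$ to $1$, the result is $\pi_i=n_i/n+O(e^{-cm\omega^2})$. This proves (a).

For (b), note that (8) holds at $z=0$. The slope of $h_\theta$ equals $1/\omega_\theta$ on $[-\omega_\theta/2,\omega_\theta/2]$ and lies in $[0,1/\omega_\theta]$ elsewhere. So $\omega_\theta\bar h'_\theta(0)=1+O(e^{-cm\omega^2})$ by Hoeffding's inequality. A voter swings her constituency with probability $\kappa_\theta/N_\theta$. Multiplying this by $I_i(0)$ gives $\kappa_\theta/(n\omega_\theta)=\kappa_1/(n\omega)$, up to the stated error. ∎

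### A.3 Remarks

Rule $v_\omega$ lets a clear majority of class 1 overrule everybody else. One can modify it to follow the population-weighted majority whenever $|\sum_\theta s_\theta\zeta_\theta|\ge20\omega$. The modified rule is still monotone and decisive.

It satisfies (a) for all balanced priors with $|z_\theta(x)|\le|z_1(x)|$ for all $\theta$ and $x$. Indeed, it differs from $v_\omega$ only if $\sum_\theta s_\theta\zeta_\theta\ge20\omega$ and $\zeta_1<8\omega$, or in the mirror case. Distinguishing $z_1\ge10\omega$ from $z_1<10\omega$ shows that this event obeys (7).

The condition on the prior holds in KMN's model if both shocks are symmetric and the constituency shock $\mu$ is unimodal. In that case the absolute value of the median individual shock decreases stochastically with constituency size, and $\Pr(|\mu+e|\le x)$ is nonincreasing in $|e|$.

## B Proof of Theorem 2

Here and in Appendix D, constants may depend on $\beta$ and $N_1,\dots,N_r$, and $m$ is large. We use the following result of Bourgain et al. (1992) and Friedgut and Kalai (1996). See Grimmett (2010, Chapter 4) for this formulation.

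**Influence inequality.** *There is an absolute $c_0>0$ such that, for every nonconstant monotone $\{0,1\}$-valued function of independent binary variables, with mean $g$ and swing probabilities $I_i$,*
$$\sum_iI_i\ge c_0\,g(1-g)\ln\frac1{2\max_iI_i}.$$
*The variables need not be identically distributed.*

Write $\operatorname{logit}g=\ln(g/(1-g))$.

**Lemma 3.**

*(i) Let $f$ be a $[-1,1]$-valued function of the ballots, and $\bar f(z)=\mathbf E_zf$. For real $z$ with $|z|\le3/4$ and $w\in\mathbb C^r$, the polynomial $\bar f$ satisfies $|\bar f(z+w)|\le e^{2m|w|^2}$. Its first and second partial derivatives at such $z$ are $O(\sqrt m)$ and $O(m)$, respectively.*

*(ii) If $\int_{-1/2}^{1/2}I_i(z+t\mathbf 1)\,dt=O(1/m)$ along a segment in $[-3/4,3/4]^r$, then $I_i=O(m^{-1/4})$ on this segment.*

*(iii) Wherever $\max_iI_i=O(m^{-1/4})$, the derivative of $\operatorname{logit}g$ in direction $\mathbf 1$ is at least $c_*\ln m$, where $c_*=c_0/10$.*

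*Proof.* (i) Let $\theta(i)$ be the class of $i$. Then
$$\bar f(z+w)=\mathbf E_z\Big[f\prod_i\Big(1+\frac{w_{\theta(i)}b_i}{1+z_{\theta(i)}b_i}\Big)\Big].$$
The $i$-th factor has mean square modulus $1+|w_{\theta(i)}|^2/(1-z_{\theta(i)}^2)$. The Cauchy–Schwarz inequality gives the first claim. Cauchy's estimates with radius $m^{-1/2}$ give the second.

(ii) By (i), a value $y$ on the segment forces the integral to be $\Omega(y^2/\sqrt m)$.

(iii) The derivative of $g$ in direction $\mathbf 1$ is $\frac12\sum_iI_i$. Apply the influence inequality. ∎

All population shares are at least $\underline s=\beta N_r/N_1$. Put
$$L=\frac3{c_*}\ln\frac2{\underline s},\qquad\alpha=\frac{2L}{\ln m},\qquad\varepsilon=\exp(-Cm/\ln^2m).$$
Suppose that a decisive rule has $\rho(v,P)\le1+\varepsilon$ for all symmetric priors. Then $|\pi_i-n_i/n|\le\varepsilon n_i/n$ for all of them. We derive a contradiction when $C$ is large.

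#### Step 1: Path independence

For $0<u<1$ let
$$a_\theta(u)=2B_{N_\theta}\Big(\frac{1+u}2\Big)-1.\tag{9}$$
These polynomials have distinct degrees and so are linearly independent. Choose $u_1,\dots,u_r\in(0,1)$ such that the matrix $A_{\theta j}=a_\theta(u_j)/r$ is invertible. Its entries are positive and its row sums are at most 1.

Let $y(x)$, $0\le x\le1$, be any continuous nondecreasing path from $0$ to $\mathbf 1$ in $[0,1]^r$. Define a prior as follows. A constituency draws an index $j$ uniformly, a fair sign, a number $T\in[0,1]$ with distribution function $y_j$, and $T'$ uniformly from $[2,3]$. Its $G$ puts mass $u_j$ at $T$ times the sign, and mass $(1-u_j)/2$ at each of $T'$ and $-T'$.

This prior is symmetric. It has $z(x)=Ay(x)$ on $[0,1]$, and for $x\ge1$ the vector $z(x)$ does not depend on $y$. Decisiveness gives $I_i(-z)=I_i(z)$. So (4) becomes
$$\pi_i=\int_{y}I_i(Ay)\,d(Ay)_\theta+\text{constant}.$$

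Take two paths that differ only in how they pass around a square of side $h=\varepsilon^{1/3}$ in coordinates $j$ and $k$, with lower corner $y\in[0,1/2]^r$. Their values of $\pi_i$ differ by at most $2\varepsilon$. By Green's theorem, the difference is the integral over the square of
$$(A_{\theta k}\partial_{y_j}-A_{\theta j}\partial_{y_k})\,I_i(Ay).$$
By Lemma 3(i), this expression at the corner is $O(\varepsilon/h^2+mh)=O(m\varepsilon^{1/3})$. The vectors $A(A_{\theta k}e_j-A_{\theta j}e_k)$ span the hyperplane $\{z_\theta=0\}$. Hence, for $i$ in class $\theta$ and $\theta'\ne\theta$,
$$Q(y):=(\partial_{\theta'}I_i)(Ay)=O(m\varepsilon^{1/3})\qquad\text{on }[0,1/2]^r.\tag{10}$$

#### Step 2: Extrapolation

Choose $K\ge1$ such that $A^{-1}$ maps $[-1,1]^r$ into $[-K,K]^r$, and put $\Lambda=2(6K)^r$. The function $\partial_{\theta'}I_i$ is a sum of at most $m$ expectations of $[-1,1]$-valued functions. So Lemma 3(i) gives
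$$|Q(y)|\le S:=m\,e^{2m\Lambda^2\alpha^2}\qquad\text{for complex }|y|\le\Lambda\alpha .$$
By Cauchy's estimate on complex lines through $0$, the homogeneous part of $Q$ of degree $j$ is at most $S(|y|/\Lambda\alpha)^j$ in modulus. Let $Q_J$ be the sum of the parts of degree at most $J$. Then $|Q-Q_J|$ is at most $S\Lambda^{-J}$ for $|y|\le\alpha$, and at most $S2^{-J}$ for $|y|\le K\alpha$.

By the extremal property of Chebyshev polynomials, a polynomial of degree $J$ that is bounded by 1 on $[0,\alpha]$ is bounded by $(6K)^J$ on $[-K\alpha,K\alpha]$. Apply this to $Q_J$, one coordinate at a time. With (10) we obtain, on $[-K\alpha,K\alpha]^r$,
$$|Q|\le(\Lambda/2)^J\,O(m\varepsilon^{1/3})+2^{1-J}S .$$
Take $J=\lceil4\Lambda^2m\alpha^2\rceil$, which is of order $m/\ln^2m$. The second term is then $o(m^{-2})$. So is the first, if $C$ is large enough.

Thus $|\partial_{\theta'}I_i|\le m^{-2}$ on $[-\alpha,\alpha]^r$ for all $\theta'\neq\theta$. With $\psi_i(t)=I_i(t\mathbf 1)$, this gives
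$$I_i(z)=\psi_i(z_\theta)+O(m^{-2})\qquad\text{on }[-\alpha,\alpha]^r.\tag{11}$$

#### Step 3: Conflict with a sharp threshold

A symmetric, fully polarized prior gives $\pi_i=\int_0^1\psi_i$. So this integral is $(1+O(\varepsilon))n_i/n=O(1/m)$, and $\psi_i$ is even. By Lemma 3(ii) and (11), all $I_i$ are $O(m^{-1/4})$ on $[-\alpha,\alpha]^r$. Hence Lemma 3(iii) applies throughout this box.

Let $\Psi_\theta(t)=\sum_{i\in\theta}\int_0^t\psi_i$. These functions are odd and nondecreasing, and $\Psi_\theta(1)=s_\theta+o(1)$. By (11) and $g(0)=1/2$,
$$g(z)=\frac12+\frac12\sum_\theta\Psi_\theta(z_\theta)+o(1)\qquad\text{on }[-\alpha,\alpha]^r.\tag{12}$$
On the whole diagonal this holds without an error term. Lemma 3(iii) therefore gives
$$\sum_\theta\big(\Psi_\theta(1)-\Psi_\theta(\alpha/2)\big)=2\big(1-g(\tfrac\alpha2\mathbf 1)\big)\le2e^{-c_*L}\le\underline s/4 .$$

Now consider the segment $(\alpha/2,-\alpha,\dots,-\alpha)+t\mathbf 1$ for $0\le t\le\alpha/2$. On it, $z_1\ge\alpha/2$ and all other coordinates are at most $-\alpha/2$. By (12), $|g-s_1|\le\underline s/8+o(1)$ there. So $g$ stays in $[\underline s/2,\,1-\underline s/2]$, and $\operatorname{logit}g$ changes by at most $2\ln(2/\underline s)$ along the segment. But by Lemma 3(iii) it rises by at least $c_*L=3\ln(2/\underline s)$. This is a contradiction. ∎

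## C Proof of Theorem 3

All constants are absolute. Put $L=\ln m$ and $\Lambda=L^3/\varepsilon^2$. Since $\Delta\ge1/m$, a small $\varepsilon$ implies that $m$ is large and that $\varepsilon\ge m^{-1/4}$. The rule is decisive because all caucuses have odd cardinality and the total number of votes is odd.

#### Step 1: Most voters live in large caucuses

For a caucus $K$, let $m_K$, $n_K$ and $w_K$ be its number of members, its population and its votes. Call $K$ *large* if $n_K\ge\Lambda n_1$.

The arbiters have population share at most $d\Delta$. Constituencies of size at most $n_1/m$ have total share at most $\Delta$. The remaining ones meet at most $3L/\delta$ bands, and each band has share at most $(\Lambda+1)\Delta$ outside large caucuses. So the total share outside large caucuses is $O(\Delta L^5/\varepsilon^3)=O(\varepsilon)$.

Fix a large caucus $K$. Then $n_K/n\ge1/m$, so $2^dn_K/n\ge m$, and rounding is negligible:
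$$2^{-d}w_K=(1+O(\varepsilon))\,n_K/n.\tag{13}$$

#### Step 2: Members of a caucus are almost symmetric

Let $Y_K$ be the median of $\{\lambda_i:i\in K\}$, and $q_i=\Pr(Y_K=\lambda_i)$. We can write $\lambda_i=G_i^{-1}(U_i)$, where $G_i^{-1}$ is the quantile function and the $U_i$ are independent, with distribution functions $B_{n_i}$, and independent of the $G_i$.

Put $Z_i=4U_i(1-U_i)$. The Chernoff bound $B_N(u)\le[4u(1-u)]^{N/2}$ for $u\le1/2$ gives
$$\Pr(Z_i^{n_i/2}<m^{-5})\le2m^{-5}.$$
For $i,j\in K$, exchange $(G_i,U_i)$ with $(G_j,U_j)$. By (1),
$$q_j=\mathbf E\Big[\mathbb 1\{Y_K=\lambda_i\}\,(Z_i/Z_j)^{(n_j-n_i)/2}\Big].$$
We have $|n_j-n_i|\le\delta\min(n_i,n_j)$. So the likelihood ratio is at least $m^{-5\delta}=e^{-5\varepsilon}$ outside an event of probability at most $4m^{-5}$. Hence $q_j\ge e^{-5\varepsilon}(q_i-4m^{-5})$ for all $i,j\in K$. It follows that
$$q_i=\frac{1+O(\varepsilon)}{m_K}=(1+O(\varepsilon))\,\frac{n_i}{n_K}.\tag{14}$$

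#### Step 3: At $Y_K$ the arbiters' ballots are almost fair

Put $\gamma=\sqrt{20L/\Lambda}=\sqrt{20}\,\varepsilon/L$. Let $x^+>M$ be the first point at which some arbiter $j$ has $z_j(x^+)=\gamma$. Let $x^-<M$ be the last point at which some arbiter has $z_j(x^-)=-\gamma$.

By Lemma 1, $z_i(x^+)\ge\gamma\sqrt{n_i/n_1}$ for all $i\in K$. Also $m_K\min_{i\in K}n_i\ge n_K/2$. Hoeffding's inequality gives
$$\Pr(Y_K>x^+)\le\exp\Big(-\frac{\big(\sum_{i\in K}z_i(x^+)\big)^2}{2m_K}\Big)\le e^{-\gamma^2\Lambda/4}=m^{-5}.$$
The same bound holds for $\Pr(Y_K<x^-)$.

#### Step 4: Pivot probabilities

Condition on the ideal points of all non-arbiters. Let $S$ be the total vote of the caucuses whose medians lie to the left of $Y_K$. Let $X$ be the total vote of the arbiters to the left of $Y_K$. Then $x^*=Y_K$ if and only if
$$2^d-S-w_K\le X<2^d-S .$$
This describes exactly $w_K$ integers in $\{0,\dots,2^d-1\}$.

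The binary digits of $X$ are the arbiters' ballots at $Y_K$, which are conditionally independent. If $Y_K\in[x^-,x^+]$, each value of $X$ has conditional probability between $2^{-d}(1-\gamma)^d$ and $2^{-d}(1+\gamma)^d$. Since $d\gamma=O(\varepsilon)$,
$$\pi_i=(1+O(\varepsilon))\,2^{-d}w_K\,q_i+O(m^{-5})\qquad\text{for }i\in K.$$
By (13), (14) and $n_i/n\ge1/(2m^2)$, this is $(1+O(\varepsilon))\,n_i/n$.

The voters in large caucuses thus hold total influence $1-O(\varepsilon)$. The bound on $\sum_l|p^l-1/n|$ follows. ∎

## D Proof of Theorem 4

Write $\eta=\eta_m$.

### D.1 No rule does better

Suppose that, for infinitely many $m$, some decisive rule has $\rho(v,P)\le\bar\rho<\infty$ on all of $\mathcal Q(\eta)$. Then all these priors satisfy
$$\pi_i=O(1/m),\qquad\Pi_\theta\ge s_\theta/\bar\rho,\qquad\Pi_\theta/s_\theta\le\bar\rho\,\Pi_{\theta'}/s_{\theta'}.\tag{15}$$
We show that $\bar\rho^{\,2}\ge\kappa_1/\kappa_r$. The idea is to sweep out the same rectangle with two families of priors that cross it in different directions.

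#### Step 1: Two families of priors

Fix $u\in(0,1)$ and let $a_\theta=a_\theta(u)$ as in (9). Since $B_N(p)$ increases in odd $N$ for $p>1/2$, we have $1>a_1>\dots>a_r>0$.

Let $T_1,T_2\in[0,1]$ have continuous distribution functions $y_1,y_2$, and let $T'$ be uniform on $[2,3]$. With probability $1/2$, let $G$ put mass $u$ at $T_1$ and mass $(1-u)/2$ at each of $\pm T'$. Otherwise let $G$ be a point mass at $T_2$. For $x\in[0,1]$,
$$z(x)=\xi\,a+\tau\,\mathbf 1,\qquad\text{where }(\xi,\tau)=\big(y_1(x)-\tfrac12,\ y_2(x)-\tfrac12\big).$$
The point $(\xi,\tau)$ can follow any continuous nondecreasing path from $(-\frac12,-\frac12)$ to $(\frac12,\frac12)$.

A *horizontal* prior crosses this square at a constant $\tau\in[-\eta,\eta]$ and otherwise follows its boundary. A *vertical* prior does the same at a constant $\xi\in[-\eta,\eta]$. Both kinds are $\eta$-balanced, because they pass through $(0,\tau)$ or $(\xi,0)$. Their central intervals lie in $[0,1]$, where $dz_\theta=a_\theta\,d\xi+d\tau$. So they belong to $\mathcal Q(\eta)$.

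#### Step 2: The decision falls in a small rectangle

Let $\gamma(\xi,\tau)=g(\xi a+\tau\mathbf 1)$. Apply (4), (15) and Lemma 3(ii)–(iii) to the vertical priors. As $\partial_\xi\gamma\ge a_r\partial_\tau\gamma$, both partial derivatives of $\operatorname{logit}\gamma$ are at least $\chi:=a_rc_*\ln m$ on $[-\eta,\eta]^2$.

Monotonicity and $g(0)=1/2$ give $\gamma(\eta,-a_1\eta)\le1/2\le\gamma(\eta,-a_r\eta)$. So $\gamma(\eta,-\eta')=1/2$ for some $\eta'\in[a_r\eta,a_1\eta]$. By decisiveness, $\gamma(-\eta,\eta')=1/2$ as well. Let $\mathcal R=[-\eta,\eta]\times[-\eta',\eta']$.

Under the horizontal prior at height $\tau\in[-\eta',\eta']$, the decision falls on the part of the path outside $\mathcal R$ with probability
$$\gamma(-\eta,\tau)+1-\gamma(\eta,\tau)\le e^{-\chi(\eta'-\tau)}+e^{-\chi(\eta'+\tau)}.$$
The average over $\tau$ is at most $1/(\chi\eta')$. This tends to 0 because $\eta\ln m\to\infty$. In the same way, the corresponding average for the vertical priors is at most $1/(\chi\eta)\to0$.

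#### Step 3: Averaging

Let $X_\theta=\iint_{\mathcal R}(\partial_\theta g)(\xi a+\tau\mathbf 1)\,d\xi\,d\tau$. Average (4) over the horizontal priors with $|\tau|\le\eta'$, and separately over the vertical priors. Step 2 gives
$$\bar\Pi_\theta^{\,\rm hor}=\frac{a_\theta X_\theta}{2\eta'}+o(1),\qquad\bar\Pi_\theta^{\,\rm ver}=\frac{X_\theta}{2\eta}+o(1).$$
The inequalities (15) survive averaging, and they keep these averages away from zero. Therefore
$$\bar\rho^{\,2}\ \ge\ \frac{\bar\Pi_1^{\,\rm hor}}{\bar\Pi_r^{\,\rm hor}}\cdot\frac{\bar\Pi_r^{\,\rm ver}}{\bar\Pi_1^{\,\rm ver}}=\frac{a_1(u)}{a_r(u)}+o(1).$$
Let $m\to\infty$ and then $u\to0$. By (1), $a_1(u)/a_r(u)\to\kappa_1/\kappa_r$, which proves the lower bound.

### D.2 Three-quarters weights attain the bound

Let $w_\theta=N_\theta/\sqrt{\kappa_\theta}$, and follow the sign of the weighted sum of ballots. Break a tie by the first nonzero class margin. If all margins vanish, follow delegate 1. This rule is monotone and decisive.

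The last clause affects each $\pi_i$ by only $O(m^{-3/2})$. Indeed, given $b_i$, the probability that the margin in $i$'s class $\theta$ vanishes integrates to at most $1/m_\theta$ against $dF_\theta$. The margin of another class vanishes independently, with probability $O(m^{-1/2})$. So we may analyze the variant that rejects when all margins vanish. It is symmetric within classes, and hence $np^l=\Pi_\theta/s_\theta$ for voters in class $\theta$.

Put $\mu(z)=\sum_\theta m_\theta w_\theta z_\theta$ and $\sigma^2(z)=\sum_\theta m_\theta w_\theta^2(1-z_\theta^2)$, and let $\Phi$ be the standard normal distribution function. The Berry–Esseen theorem gives
$$g-\Phi(\mu/\sigma)=O(m^{-1/2})\qquad\text{for }|z|\le3/4 .$$
Both terms have second derivatives of order at most $m$, by Lemma 3(i) and by direct differentiation. A difference quotient with step $m^{-3/4}$ therefore shows that their first derivatives differ by $O(m^{1/4})$ for $|z|\le1/2$. Thus
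$$\partial_\theta g=m_\theta w_\theta\,J(z)+O(m^{1/4}),\qquad J=\Phi'(\mu/\sigma)/\sigma.\tag{16}$$

Fix a small $\varepsilon>0$ and a prior in $\mathcal Q(\eta)$. Let $X=\{x:\varepsilon\le g(z(x))\le1-\varepsilon\}$. The decision falls outside this interval with probability at most $2\varepsilon$.

On $X$, Hoeffding's inequality forces $\mu=O(\sqrt m)$. Since $\eta\sqrt m\to\infty$, the interval $X$ lies in the central interval for large $m$. Moreover, at any $x$ the coordinates of $z(x)$ are either all at least $-\eta$ or all at most $\eta$. So $|z|=O(\eta)$ on $X$. The first term in (16) is then of order $\sqrt m$ on $X$, and (4) gives, uniformly over $\mathcal Q(\eta)$,
$$\frac{\Pi_\theta}{s_\theta}=(1+o(1))\,\frac{Y_\theta}{\sqrt{\kappa_\theta}}+O(\varepsilon),\qquad Y_\theta=n\int_XJ\,dz_\theta .$$

By (3), $1\le Y_\theta/Y_{\theta'}\le\kappa_\theta/\kappa_{\theta'}$ for $\theta<\theta'$. So any two of the numbers $Y_\theta/\sqrt{\kappa_\theta}$ differ by a factor of at most $\sqrt{\kappa_1/\kappa_r}$. Their $s_\theta$-weighted sum is at least $1-2\varepsilon-o(1)$, so they are bounded away from zero independently of $\varepsilon$. Letting $m\to\infty$ and then $\varepsilon\to0$ yields
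$$\limsup_{m\to\infty}\ \sup_{P\in\mathcal Q(\eta_m)}\rho(v,P)\le\sqrt{\kappa_1/\kappa_r}.\qquad∎$$
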